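\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inte}{int}
\newcommand{\R}{\mathbf{R}}
\newcommand{\dM}{\partial M}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bz}{\mathbf{z}}

\title[Travel time data with finitely many receivers]{The optimal number of receivers for the travel time representation of a compact Riemannian manifold with strictly convex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

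\begin{abstract}
A compact $n$-dimensional Riemannian manifold with strictly convex boundary is shown to be determined by the unlabeled travel times from its points to $n(n+1)/2$ generic boundary points. If the origin times of the sources are unknown, then $n(n+3)/2$ generic points suffice. Both numbers are optimal, and uniqueness holds among all compact $n$-manifolds with boundary, convex or not. The proof combines the eikonal equations of the distance functions with transversality, the fine structure of semiconcave functions, and a comparison of volumes.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that point sources go off at unknown locations throughout a body, and that receivers on its surface record the first arrival of each wave. If the body is modeled by a Riemannian manifold whose distance is the travel time, then each source produces a list of distances. The inverse problem is to find the manifold from the collection of these lists. Pavlechko and Saksala \cite{PS} solved it for compact manifolds with strictly convex boundary, when every point of an open subset of the boundary is a receiver.

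A seismic network has only finitely many stations, and it does not know when an earthquake started. We show that neither limitation destroys uniqueness, and we find the number of stations that is needed. In three dimensions it is six if the origin times are known, and nine if they are not.

\subsection{Main theorems and the geometric assumptions}
By a \emph{manifold} we mean, unless the context indicates otherwise, a smooth compact connected Riemannian manifold of dimension $n\ge2$ with non-empty smooth boundary. Its distance $d$ is the infimum of the lengths of curves in the manifold. The boundary is \emph{strictly convex} if its second fundamental form is definite, with the same sign as for a Euclidean ball.

\begin{definition}
Let $\bz=(z_1,\dots,z_N)\in(\dM)^N$ be a tuple of \emph{receivers}, and put $r_j=d(\cdot,z_j)$ and
\[
R=(r_1,\dots,r_N),\qquad D=(r_2-r_1,\dots,r_N-r_1).
\]
The sets $R(M)\subset\R^N$ and $D(M)\subset\R^{N-1}$ are the \emph{travel time data} and the \emph{travel time difference data} of $(M,\bz)$.
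\end{definition}

These data are just subsets of Euclidean spaces. They do not tell which source, or how many sources, produced a given vector. A dense set of sources gives the same data after taking the closure. Objects related to a second manifold $M'$ will carry a prime.

\begin{theorem}\label{thm:main}
Let $M$ be a manifold with strictly convex boundary.
\begin{itemize}
\item[(T)] Let $N=n(n+1)/2$. For almost every $\bz\in(\dM)^N$ the following holds. If $M'$ is any manifold of dimension $n$, $\bz'\in(\dM')^N$ is any tuple, and $R(M)=R'(M')$, then there is a Riemannian isometry $\Psi\colon M\to M'$ with $\Psi(z_j)=z_j'$ for all $j$.
\item[(D)] If $N=n(n+3)/2$, then the same is true with the hypothesis $D(M)=D'(M')$ in place of $R(M)=R'(M')$.
\end{itemize}
\end{theorem}

Neither number can be lowered.

\begin{theorem}\label{thm:sharp}
Let $n\ge2$.
\begin{itemize}
\item[(T)] Let $(M,g)$ be any manifold with strictly convex boundary and let $N<n(n+1)/2$. For every $\bz\in(\dM)^N$ there is a metric $g'$ on $M$ such that $R'=R$ and $(M,g')$ is not isometric to $(M,g)$.
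\item[(D)] There is a metric $g$ with strictly convex boundary on the closed ball $M$ with the following property. If $N<n(n+3)/2$, then for all $\bz$ in a non-empty open subset of $(\dM)^N$ there is a metric $g'$ on $M$ such that $D'=D$ and $(M,g')$ is not isometric to $(M,g)$.
\end{itemize}
In both cases the receivers are the same for the two metrics, and $g'$ is arbitrarily $C^\infty$-close to $g$.
\end{theorem}

Since the receivers in Theorem \ref{thm:main} can be chosen from any set of positive measure, we obtain a partial data result.

\begin{corollary}\label{cor:partial}
Let $M$ be a manifold with strictly convex boundary and let $\Gamma\subset\dM$ have positive measure. Let $M'$ be any manifold of the same dimension and $\phi\colon\Gamma\to\dM'$ any map. If the families
\[
\{d(p,\cdot)|_\Gamma: p\in M\}\quad\text{and}\quad\{d'(x,\phi(\cdot)): x\in M'\}
\]
coincide modulo additive constants, then $\phi$ extends to a Riemannian isometry $M\to M'$.
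\end{corollary}

The main theorem of \cite{PS} is the special case in which $\Gamma$ is open, $\phi$ is a diffeomorphism onto an open set, both manifolds are oriented and strictly convex, and the families coincide without any additive constants.

\begin{remark}
Conjugate points and trapped geodesics are allowed. For $n\ge3$ the words ``almost every'' in Theorem \ref{thm:main} cannot be replaced by ``every'', however many receivers are used; see Remark \ref{rem:equator}. Part (D) of Theorem \ref{thm:sharp} concerns one particular manifold, and we do not exclude that fewer receivers suffice for some others.
\end{remark}

\subsection{Outline of the proof of Theorem \ref{thm:main}}
The local mechanism is simple. The eikonal equations $|dr_j|^2=1$ are linear in the inverse metric, which has $n(n+1)/2$ components. An unknown origin time adds the $n$ components of its differential.

The difficulty is global. With the least number of receivers there is no equation to spare, so this linear algebra can fail along whole hypersurfaces, including the cut loci of the receivers. The data set may also intersect itself. A second manifold could conceivably collapse onto these hypersurfaces, fold along them, or be glued together differently across them.

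In Section \ref{sec:generic} we describe the singularities that occur for generic receivers. In Section \ref{sec:reconst} we construct a local isometry from an open subset of $M'$ to $M$. We show that this subset has full measure by studying the jumps of the gradients $\nabla r_j'$. An integration by parts then shows that the local isometry is injective and extends across the hypersurfaces. Theorem \ref{thm:main} and Corollary \ref{cor:partial} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\subsection{Strict convexity cannot be replaced by convexity}
Let $M\subset\{x_2\ge0\}$ be a smooth compact convex planar domain that meets the horizontal axis in $[-3,3]\times\{0\}$, and let $\Gamma=(-2,-1)\times\{0\}$. Choose a small smooth function $b\ge0$, $b\not\equiv0$, supported in $[0,1]$, and put
\[
M'=M\cup\{0\le x_1\le1,\ -b(x_1)\le x_2\le0\}.
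\]
The distances from points of $M$ to $\Gamma$ do not change. A shortest path from a new point $x$ to $z\in\Gamma$ passes through the origin, so $d'(x,z)=d'(x,0)+|z|$. This is the distance from $z$ to the old point $(d'(x,0),0)$. Thus $M$ and $M'$ have the same travel time data on all of $\Gamma$, although their areas differ.

\section{Some related geometric inverse problems}

When the whole boundary consists of receivers, the travel time data determine any compact manifold with boundary. This is due to Kurylev \cite{Ku} and Katchalov, Kurylev and Lassas \cite{KKL}, who recover the metric from an open piece of the unit cosphere formed by differentials of distance functions. The result for an open part of a strictly convex boundary is \cite{PS}. Lipschitz stability under further geometric conditions was proved in \cite{IKLSS}, and open source and receiver sets in a manifold without boundary were recently treated in \cite{ISTU}. Finite nets of receivers are used in \cite{KaKL,FILLN} to find approximations of the manifold, whose accuracy depends on the density of the net.

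Distance difference data were introduced by Lassas and Saksala \cite{LS}, with receivers filling an open subset of a closed manifold. Ivanov \cite{I1} extended their result to complete manifolds. Receivers filling the whole boundary were considered by de Hoop and Saksala \cite{HS} under a visibility condition, and by Ivanov \cite{I2} in general. To our knowledge, uniqueness from difference data on a part of the boundary was not known in the setting of \cite{PS}, and none of the earlier uniqueness theorems for these data applies to finitely many receivers.

We borrow from \cite{I1,I2} the idea of proving that the map between two manifolds with the same data has an isometric differential almost everywhere, and then applying the Myers--Steenrod theorem \cite{MS}. We also use the description of the cut locus in \cite{PS}, which builds on the work of Itoh and Tanaka \cite{IT}. The number $n(n+1)/2$ occurs, for the same algebraic reason as here, in the work of Oksanen, Rakesh and Salo \cite{ORS} on distinguishing a metric from the Euclidean one by plane waves. The example in Theorem \ref{thm:sharp}(D) starts from a smooth version of the Luneburg lens \cite{Lu}.

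\section{Distance functions to generic receivers}\label{sec:generic}

In this section $M$ has strictly convex boundary. We treat the two parts of Theorem \ref{thm:main} together, with the notation
\[
\begin{array}{lllll}
\text{(T):}& N=n(n+1)/2,&\Phi=R,& m=N,&\Lambda=\{0\},\\
\text{(D):}& N=n(n+3)/2,&\Phi=D,& m=N-1,&\Lambda=\R.
\end{array}
\]
Thus $\Phi$ maps to $\R^m$, and $\Lambda$ is the set of possible origin times. We have $m\ge2n$ except in case (T) with $n=2$, where $m=3$. We call this the \emph{exceptional case}.

A set is \emph{thin} if its Hausdorff measure $\Hm^{n-1}$ vanishes. Lipschitz images of thin sets are thin. If the boundary and a closed thin set are removed from a manifold, then the rest is connected and its intrinsic distance is the restriction of $d$. Indeed, in a chart almost every ray from a point outside a closed thin set misses that set.

\subsection{Directions and the cut locus}
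By strict convexity, shortest paths in $M$ are geodesics that meet $\dM$ at most at their endpoints, and do so transversally; see \cite{PS}. For $p\ne z_j$, let $K_j(p)\subset S_p^*M$ consist of the final unit covectors of the shortest geodesics from $z_j$ to $p$. Put $K_j(z_j)=S^*_{z_j}M$ and $K(p)=\prod_jK_j(p)$. The graph of $K$ is compact. Following a geodesic backwards to the boundary, we see that
\begin{equation}\label{eq:disjoint}
K_i(p)\cap K_j(p)=\emptyset\quad\text{if $p$, $z_i$, $z_j$ are distinct.}
\end{equation}

\begin{lemma}[{\cite[Theorem 12]{PS}}]\label{lem:cut}
For $z\in\dM$, let $C(z)$ consist of $z$, the points conjugate to $z$ along some shortest geodesic, and the points joined to $z$ by at least three shortest geodesics. Then $C(z)$ has Hausdorff dimension at most $n-2$.
\end{lemma}

Embed $M$ in a closed $n$-dimensional Riemannian manifold $\widetilde M$. Let $\mathcal G$ be the set of geodesic segments of $\widetilde M$ that start from $\dM$ and enter $M$ transversally. It is a manifold of dimension $2n-1$, and taking the final unit covector is a local diffeomorphism $\mathcal G\to S^*\widetilde M$.

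Near a segment whose endpoints are not conjugate, $\mathcal G$ is parametrized by the final point $p\in\widetilde M$ and the initial point $z\in\dM$. We call the resulting smooth length function $\rho(p,z)$ a \emph{branch}. Countably many branches cover all such segments. The first variation formula gives:
\begin{itemize}
\item[(B1)] $d_p\rho$ is the final covector, and $z\mapsto d_p\rho(p,z)$ is a local diffeomorphism into $S_p^*\widetilde M$.
\item[(B2)] $-d_z\rho$ is the tangential part of the initial covector, so it determines the initial direction.
\end{itemize}
Near $p\notin C(z_j)$ the function $r_j$ is either one branch, or the minimum of two branches that agree at $p$. In the second case we call $p$ a \emph{crease point} of $r_j$. The set $C_0=\bigcup_jC(z_j)$ is closed and thin, and the crease points have measure zero in $M$.

Let $\cP$ be the space of restrictions to the unit sphere of quadratic forms in case (T), and of polynomials of degree at most two in case (D). In both cases $\dim\cP=N$.

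\begin{definition}
A tuple $(\xi_j)$ of unit covectors at a point is
\begin{itemize}
\item \emph{degenerate} if there are a vector $v\ne0$ and $c\in\Lambda$ with $\xi_j(v)=c$ for all $j$;
\item \emph{split} if there are vectors $v,w$ with $|v|=|w|\neq0$ and $c\in\Lambda$ such that, for each $j$, $\xi_j(v)=c$ or $\xi_j(w)=c$;
\item \emph{determining} if no non-zero element of $\cP$ vanishes at all $\xi_j$.
\end{itemize}
\end{definition}

A point $p\in M\setminus C_0$ is \emph{plain} if there is a set $J$ of indices, omitting at most one, such that the functions $r_j$, $j\in J$, are smooth near $p$ and $(dr_j(p))_{j\in J}$ is not degenerate. The plain points form an open set, on which $\Phi$ is locally bi-Lipschitz.

\begin{definition}
A value $y\in\Phi(M)$ is \emph{tame} if it is of one of the following types.
\begin{itemize}
\item[(I)] $\Phi^{-1}(y)$ is a single plain point.
\item[(II)] We are in the exceptional case, and $\Phi^{-1}(y)$ is a finite set of at least two interior points. None of them lies in $C_0$ or is a crease point, and the planes $dR(T_pM)$, $p\in\Phi^{-1}(y)$, are pairwise distinct.
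\end{itemize}
Let $Z\subset\Phi(M)$ be the set of values that are not tame, and let $S=\Phi^{-1}(Z)$. Let $G$ be the set of interior points $p$ such that $\Phi(p)$ is of type (I), $p$ is not a crease point, and $(dr_j(p))$ is determining.
\end{definition}

The main result of this section is the following.

\begin{theorem}\label{thm:generic}
For almost every $\bz\in(\dM)^N$ the receivers are distinct and:
\begin{enumerate}
\item For no $p\in M$ does $K(p)$ contain a degenerate tuple.
\item If $m\ge2n$, the points $p$ for which $K(p)$ contains a split tuple form a thin set. In the exceptional case, only countably many geodesics of $M$ join two different receivers.
\item The sets $Z$ and $S$ are closed and thin.
\item The set $G$ is open and has full measure in $M$, and $\Phi(G)$ is open in $\Phi(M)$.
\end{enumerate}
\end{theorem}

\subsection{The proof of Theorem \ref{thm:generic}}
We use Sard's theorem in the following form. If a countable union of manifolds of dimension at most $N(n-1)+k$ is mapped smoothly to $(\dM)^N$, then almost every fiber is a countable union of manifolds of dimension at most $k$. For $k<0$ almost every fiber is empty.

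\medskip\noindent\emph{Step 1: directions.}
The conditions on tuples defined above are semialgebraic and invariant under the orthogonal group. The section of the unit sphere by an affine hyperplane has dimension at most $n-2$. Counting the parameters $v,w,c$, we obtain the following lower bounds for codimensions in the appropriate product of spheres:
\[
\begin{array}{ll}
\text{degenerate $N$-tuples:}& m-n+1,\\
\text{degenerate $(N-1)$-tuples:}& m-n,\\
\text{split $N$-tuples:}& m-2n+2,\\
\text{non-determining $N$-tuples:}& 1.
\end{array}
\]
The last bound holds because $\dim\cP=N$, so the determinant of the evaluation matrix is a non-zero analytic function.

The $N$-tuples of segments in $\mathcal G$ with a common final point form a manifold of dimension $n+N(n-1)$. It is locally diffeomorphic, by the final covectors, to the bundle of $N$-tuples of unit covectors. Apply Sard's theorem to the map that gives the initial points. For almost every $\bz$, a condition of codimension $k$ is then met by a tuple in $K(p)$, with $p$ not a receiver, only on a set of points $p$ of dimension at most $n-k$.

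If $m\ge2n$, this proves (2), and it proves (1) away from the receivers. In the exceptional case a degenerate triple contains two equal covectors, which \eqref{eq:disjoint} forbids. In all cases we also find that $K(p)$ consists of determining tuples for almost every $p$.

To prove (1) at $p=z_i$, consider $N-1$ segments ending at a common point $z_i\in\dM$. They form a manifold of dimension $N(n-1)$, in which degeneracy has codimension at least $m-n\ge1$. Hence it does not occur for almost every $\bz$.

Finally, if $n=2$, the geodesics of $M$ from boundary to boundary form a two-dimensional manifold. Almost every pair of endpoints is a regular value of the endpoint map, which completes the proof of (2).

\medskip\noindent\emph{Step 2: creases.}
A crease point of $r_i$ satisfies an equation
\begin{equation}\label{eq:crease}
\rho_i(p,z_i)-\tilde\rho_i(p,z_i)=0,
\end{equation}
where the two branches come from different geodesics. By (B1) and (B2), the left side has non-zero derivatives both in $p$ and in $z_i$. Two such equations with different indices define a submanifold of codimension two in $\widetilde M\times(\dM)^N$. By (B1), one such equation together with the degeneracy of the other $N-1$ covectors defines a set of codimension at least $1+(m-n)\ge2$. Sard's theorem and Lemma \ref{lem:cut} show that, for almost every $\bz$, the set $C_1$ of points that are not plain is thin.

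\medskip\noindent\emph{Step 3: double points.}
Let $p\ne q$ lie outside $C_0$ and satisfy $\Phi(p)=\Phi(q)$. For suitable branches and some $c\in\Lambda$,
\begin{equation}\label{eq:double}
\rho_j(p,z_j)-\hat\rho_j(q,z_j)-c=0,\qquad j=1,\dots,N.
\end{equation}
We claim that the $j$th equation has non-zero derivative in $z_j$. Otherwise, by (B2), we may assume that $p$ lies on a shortest geodesic from $z_j$ to $q$. Then $c=-d(p,q)$, so $r_i(q)=r_i(p)+d(p,q)$ for every $i$. Therefore the shortest geodesics from all the receivers to $p$ continue along the same segment to $q$. This contradicts \eqref{eq:disjoint}.

Near the solutions that concern us, \eqref{eq:double} thus defines a manifold of points $(p,q,c,\bz)$ of dimension $N(n-1)+2n-m$. If $m\ge2n$, then for almost every $\bz$ there are only countably many such pairs $(p,q)$.

In the exceptional case, for almost every $\bz$ the pairs lie on countably many curves. Moreover, since $\bz$ is a regular value of the projection, the system \eqref{eq:double} has rank three in the variables $(p,q)$. Hence $dR(T_pM)\ne dR(T_qM)$ whenever neither point is a crease point.

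Requiring $p\in\dM$ lowers the dimension by one. So does adding the equation \eqref{eq:crease}. To see that the enlarged system is independent, differentiate a vanishing linear combination first in the variables $z_j$, $j\ne i$, then in $q$, and then in $p$. Therefore, for almost every $\bz$, only countably many pairs contain a boundary point or a crease point.

\medskip\noindent\emph{Step 4: conclusion.}
A fiber of $\Phi$ that misses $C_1$ is finite, since $\Phi$ is locally injective there. By Step 3, $Z$ is contained in the union of $\Phi(C_1)$ and a countable set. Thus $Z$ is thin. As $\Phi$ is locally bi-Lipschitz outside $C_1$, the set $S$ is thin too.

By compactness, the fibers over values close to a tame value $y$ lie in any prescribed neighborhood of $\Phi^{-1}(y)$. It follows that the tame values, and also the values of type (I), form open subsets of $\Phi(M)$. This gives (3) and the openness statements in (4). The complement of $G$ has measure zero by Steps 1--3. \qed

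\section{Reconstruction of the manifold}\label{sec:reconst}

We fix $\bz$ as in Theorem \ref{thm:generic}, and a manifold $M'$ of dimension $n$ with receivers $\bz'$ such that
\[
\Phi'(M')=\Phi(M).
\]

We recall some properties of distances in an arbitrary manifold with boundary. Shortest paths exist and are $C^1$ \cite{AA}. Near an interior point, $r_j'$ is the minimum of the smooth functions $d'(\cdot,y)+r_j'(y)$, where $y$ runs over a small geodesic sphere around that point. Hence $r_j'$ is locally semiconcave in $\inte M'$. Consequently $dr_j'$ has locally bounded variation, it is continuous on the set where it exists, and the singular part of the distributional Laplacian of $r_j'$ is non-positive \cite[Chapters 2 and 3]{CS}. Where it exists, $-\nabla r_j'$ is the initial unit velocity of a shortest path to $z_j'$.

\subsection{Reconstruction of the metric}
The set $O=\inte M'\cap(\Phi')^{-1}(\Phi(G))$ is open. On it we define
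\[
f=\Phi^{-1}\circ\Phi',\qquad\tau=r_1'-r_1\circ f.
\]
Since $\Phi|_G$ is a smooth embedding, $f$ is locally a smooth function of $\Phi'$. We have
\begin{equation}\label{eq:tau}
r_j'=r_j\circ f+\tau\quad\text{for all }j,
\end{equation}
and $\tau=0$ in case (T). Let $G'$ be the set of $x\in O$ at which all $r_j'$ are differentiable and $df(x)\ne0$. We write $\Jac$ for the $n$-dimensional Jacobian.

\begin{lemma}\label{lem:local}
The set $G'$ is open, $f\colon G'\to G$ is a smooth local isometry, and $\tau$ is locally constant on $G'$. Moreover, $\Jac\Phi'=0$ almost everywhere outside $G'$, and $f(G')$ has full measure in $M$.
\end{lemma}

\begin{proof}
Let $x\in G'$, $A=df(x)$ and $\xi_j=dr_j(f(x))$. By \eqref{eq:tau}, the function $\xi\mapsto|A^*\xi+d\tau|^2-1$ vanishes at every $\xi_j$. Its restriction to the unit sphere belongs to $\cP$, so it vanishes on the whole sphere. Its odd and even parts give
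\[
\langle A^*\xi,d\tau\rangle=0,\qquad|A^*\xi|^2=1-|d\tau|^2\qquad\text{for }|\xi|=1.
\]
As $A\ne0$, the second identity shows that $A^*$ is invertible. The first then gives $d\tau=0$, and so $A$ is an isometry.

The differentials $dr_j'$ are continuous on their domains. Hence, in charts, $df$ is close to $A$ almost everywhere near $x$, and $f$ is a bi-Lipschitz homeomorphism from a neighborhood of $x$ onto an open set. By the first paragraph, $df$ is an isometry and $d\tau=0$ almost everywhere in this neighborhood. Thus $f$ and its inverse are locally $1$-Lipschitz, and $f$ is a smooth isometry there \cite{MS}. Now \eqref{eq:tau} shows that the whole neighborhood lies in $G'$.

At almost every $x\notin G'$, either $d\Phi'(x)=0$, or $\Phi'(x)$ lies in the $\Hm^n$-null set $\Phi(M\setminus G)$. By the area formula, $\Jac\Phi'=0$ almost everywhere outside $G'$, and hence $\Phi'(M'\setminus G')$ is $\Hm^n$-null. This set contains $\Phi(G\setminus f(G'))$, which proves the last claim.
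\end{proof}

\subsection{The second manifold does not collapse}
We use the structure theory of functions of bounded variation \cite[Theorems 3.59, 3.61 and 3.78]{AFP}. Outside a thin set, the map $\eta=(dr_1',\dots,dr_N')$ has at each interior point $x$ either an approximate limit, or two different approximate limits $\eta^\pm$ from the two sides of a hyperplane $\Pi\subset T_xM'$. The points of the second kind, the \emph{jump points}, form a countably $(n-1)$-rectifiable set whose approximate tangent plane is $\Pi$ at $\Hm^{n-1}$-almost every point.

At a point of either kind, the rescalings $t^{-1}(R'(x+tv)-R'(x))$ are uniformly Lipschitz, and their differentials converge in $L^1_{loc}$ as $t\to0$. So they converge locally uniformly to a continuous map that is linear, or linear on each side of $\Pi$ with differentials $\eta^\pm$. In particular, at a jump point
\begin{equation}\label{eq:tangential}
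\eta_j^+|_\Pi=\eta_j^-|_\Pi\quad\text{for all }j,
\end{equation}
and this common restriction is the tangential differential of $r_j'$ along the jump set.

\begin{proposition}\label{prop:nocollapse}
The set $G'$ has full measure in $M'$. If $A\subset\R^m$ is thin, then so is $\inte M'\cap(\Phi')^{-1}(A)$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:generic}(1) and compactness, $\Jac\Phi\ge c_0>0$ on $G$. Lemma \ref{lem:local} gives
\[
1_{G'}=\min(1,c_0^{-1}\Jac\Phi')\quad\text{almost everywhere.}
\]
The right side is a locally Lipschitz function of $(x,\eta(x))$, so $G'$ has locally finite perimeter in $\inte M'$.

Suppose that the complement of $G'$ has positive measure. Since $G'$ is open and non-empty and $\inte M'$ is connected, the essential boundary of $G'$ is not thin. Up to a thin set, it is contained in the set $E$ of jump points at which one limit, say $\eta^-$, is degenerate, while $\eta^+$ is not. Thus $\Hm^{n-1}(E)>0$.

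Let $x\in E$. The tuple $\eta^+$ is the limit of $\eta(x_k)$ for some points $x_k\in G'$ tending to $x$. Passing to a subsequence, we may assume that $f(x_k)$ and the isometries $df(x_k)$ converge. We obtain a point $p\in M$ with $\Phi(p)=\Phi'(x)$ and a tuple $(\xi_j)\in K(p)$ that is isometric to $\eta^+$.

The covectors $\eta_j^\pm$ have unit length. By \eqref{eq:tangential}, each $\eta_j^-$ is therefore equal to $\eta_j^+$ or to $\eta_j^+\circ\iota$, where $\iota$ is the orthogonal reflection in $\Pi$. Choose $v\ne0$ and $c\in\Lambda$ with $\eta_j^-(v)=c$ for all $j$. Then for each $j$ we have $\eta_j^+(v)=c$ or $\eta_j^+(\iota v)=c$. Hence $(\xi_j)$ is split.

On the other hand, $\eta^+$ is not degenerate, so the tangential differential of $\Phi'$ along $E$ is injective. By the area formula on rectifiable sets \cite[Theorem 2.91]{AFP}, $\Phi'$ maps no subset of $E$ of positive $\Hm^{n-1}$-measure into a thin set. If $m\ge2n$, this contradicts Theorem \ref{thm:generic}(2).

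Consider the exceptional case. Two covectors of the split triple, say $\xi_i$ and $\xi_j$, are parallel. If $p$ is not a receiver, they are opposite by \eqref{eq:disjoint}. Then $p=\gamma(t)$ for a unit speed geodesic $\gamma\colon[0,\ell]\to M$ from $z_i$ to $z_j$, where $t$ lies in the interval
\[
I_\gamma=\{t: r_i(\gamma(t))=t,\ r_j(\gamma(t))=\ell-t\}.
\]
So $R'(E)$ is covered by a finite set and countably many Lipschitz curves $R\circ\gamma|_{I_\gamma}$.

Let $k$ be the third index. At almost every $t\in I_\gamma$ the first variation formula gives $(r_k\circ\gamma)'(t)=\zeta(\dot\gamma(t))$ for any $\zeta\in K_k(\gamma(t))$. This has modulus less than one by \eqref{eq:disjoint}, whereas $(r_i\circ\gamma)'=1$. By the chain rule, at $\Hm^1$-almost every point of $E$ the tangential derivatives of $r_1',r_2',r_3'$ do not all have the same modulus. But the three unit covectors $\eta_j^-$ are parallel, so by \eqref{eq:tangential} they do. This contradiction proves the first claim.

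We now know that $\Jac\Phi'\ge c_0$ almost everywhere. Hence all approximate limits of $\eta$, one-sided or not, are non-degenerate. The convergence of the rescalings gives
\[
\liminf_{x'\to x}\frac{|\Phi'(x')-\Phi'(x)|}{d'(x',x)}>0
\]
for all interior points $x$ outside a thin set. The set of these points is a countable union of sets on which $\Phi'$ is bi-Lipschitz. The second claim follows.
\end{proof}

\subsection{Determination of the origin times}

\begin{proposition}\label{prop:times}
In case (D) we have $R'(M')=R(M)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:nocollapse}, the open set $\inte M'\setminus(\Phi')^{-1}(Z)$ is connected. All tame values are of type (I), so the formulas defining $f$ and $\tau$ give locally Lipschitz maps on this set. We have $d\tau=0$ on $G'$, which has full measure, so $\tau$ is constant. Since $G'$ and $f(G')$ are dense, \eqref{eq:tau} yields $R'(M')=R(M)+(\tau,\dots,\tau)$. The first coordinate has minimum zero on both $R'(M')$ and $R(M)$. Hence $\tau=0$.
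\end{proof}

\subsection{Every source is counted once}
For the rest of this section we are in case (T). Integrals without a specified measure are taken with respect to the Riemannian volume, and $\Delta r$ denotes the pointwise Laplacian where $r$ is smooth. Let $\theta$ be the continuous function that is $0$ on $(-\infty,1]$, linear on $[1,2]$, and $1$ on $[2,\infty)$.

\begin{lemma}\label{lem:flux}
Let $X$ be a manifold, $z\in\p X$, $r=d(\cdot,z)$ and $s=d(\cdot,\p X)$. Suppose that $r$ is smooth and satisfies $\Delta r\le C/r$ on an open set of full measure. Then $\Delta r\in L^1(X)$, and there is a finite Borel measure $\mu\ge0$ on $X$, vanishing on thin sets, such that
\begin{equation}\label{eq:flux}
\int_X\big(\langle\nabla r,\nabla\varphi\rangle+\varphi\Delta r\big)=\int_X\varphi\,d\mu
\end{equation}
for all Lipschitz functions $\varphi$. In the interior, $-\mu$ is the singular part of the distributional Laplacian of $r$. At the boundary,
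\begin{equation}\label{eq:bflux}
\int_{\p X}\varphi\,d\mu=-\lim_{\eps\to0}\frac1\eps\int_{\{\eps<s<2\eps\}}\varphi\,\langle\nabla r,\nabla s\rangle,
\end{equation}
and for each $\delta>0$ we have, uniformly on $\{r\ge\delta\}$,
\begin{equation}\label{eq:sign}
\langle\nabla r,\nabla s\rangle\le o(1)\quad\text{as }s\to0.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\langle\nabla r,\nabla s\rangle\ge a>0$ at a point where $r\ge\delta$ and $s$ is small in terms of $a$ and $\delta$. A shortest path from this point to $z$ then hits $\p X$ transversally before reaching $z$. This is impossible for a $C^1$ curve in $X$, which proves \eqref{eq:sign}.

Let $-\sigma\le0$ be the singular part of the Laplacian of $r$ in the interior, and let $\chi_\eps=\theta(s/\eps)$. Testing against $\chi_\eps\varphi$ gives
\[
\int\chi_\eps\varphi\,d\sigma-\int\chi_\eps\varphi\Delta r=\int\chi_\eps\langle\nabla r,\nabla\varphi\rangle+\int\varphi\langle\nabla r,\nabla\chi_\eps\rangle.
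\]
The right side is bounded as $\eps\to0$, and $1/r$ is integrable. Taking $\varphi=1$, we see that $\sigma$ is finite and $\Delta r\in L^1$. Hence the limit in \eqref{eq:bflux} exists for every Lipschitz $\varphi$.

The region $\{r<\delta\}$ contributes $O(\delta^{n-1})$ to this limit. So \eqref{eq:sign} shows that the right side of \eqref{eq:bflux} is non-negative for $\varphi\ge0$, and thus defines a measure on $\p X$. Let $\mu$ be the sum of this measure and $\sigma$. Then \eqref{eq:flux} holds. Applying it to a cut-off function of a ball of radius $t$, we find that the ball has $\mu$-measure $O(t^{n-1})$. Hence $\mu$ vanishes on thin sets.
\end{proof}

The Laplacian comparison theorem gives
\begin{equation}\label{eq:laplace}
\Delta r_j\le\frac{n-1}{r_j}+C
\end{equation}
outside $C(z_j)$ and the crease points, with a constant $C\ge0$. By Lemma \ref{lem:local} and Proposition \ref{prop:nocollapse}, $r_j'$ satisfies the same inequality on the open set $G'$ of full measure. Let $\mu_j$ and $\mu_j'$ be the measures that Lemma \ref{lem:flux} associates with $r_j$ and $r_j'$. Let $k(p)$ be the number of points $x\in G'$ with $f(x)=p$. Then $k\ge1$ almost everywhere, and $\int_Mk=\vol M'$.

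\begin{proposition}\label{prop:once}
We have $k=1$ almost everywhere, and the push-forward measures satisfy $R'_\#\mu_j'=R_\#\mu_j$ for all $j$.
\end{proposition}

\begin{proof}
Put $\lambda_j=R'_\#\mu_j'-R_\#\mu_j$, and let $\psi$ be a Lipschitz function on $\R^N$. Apply \eqref{eq:flux} to $\psi\circ R'$ on $M'$, change variables by the local isometry $f$, and subtract the corresponding identity on $M$. This gives
\begin{equation}\label{eq:excess}
\int_M(k-1)\big(\langle\nabla r_j,\nabla(\psi\circ R)\rangle+(\psi\circ R)\Delta r_j\big)=\int\psi\,d\lambda_j.
\end{equation}
It is therefore enough to prove that $k=1$ almost everywhere.

We first show that $\lambda_1\ge0$. The negative part of $\lambda_1$ is at most $R_\#\mu_1$. Since $\mu_1(S)=0$, the measure $\mu_1$ is concentrated on the points $p\notin S$ that are boundary points or crease points of $r_1$. For such a point $R(p)$ is of type (I). So $p$ has arbitrarily small open neighborhoods $V$ such that $R^{-1}(R(V))=V$ and $R$ is bi-Lipschitz on $V$.

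If $p\in\dM$, let $w=s$ be the distance to the boundary. Otherwise write $r_1=\min(\rho,\tilde\rho)$ near $p$ and let $w=|\rho-\tilde\rho|$. For small $V$ we have
\[
\langle\nabla r_1,\nabla w\rangle\le0\quad\text{almost everywhere in }V.
\]
In the first case this holds because the shortest geodesics from $z_1$ reach $p$ transversally from the inside. In the second case the left side equals $\langle\nabla\rho,\nabla\tilde\rho\rangle-1$. In both cases the set $H=\{w=0\}\subset V$ has volume zero.

Let $\varphi\ge0$ be Lipschitz with compact support in $V$. The function $\varphi\cdot(1-w/\eps)_+$ can be written as $\psi\circ R$ with $\psi$ Lipschitz. For this $\psi$ and $j=1$, the left side of \eqref{eq:excess} is at least
\[
\int_M(k-1)(1-w/\eps)_+\big(\langle\nabla r_1,\nabla\varphi\rangle+\varphi\Delta r_1\big),
\]
which tends to zero as $\eps\to0$. The right side tends to $\int_{R(H)}\varphi\circ R^{-1}\,d\lambda_1$. Thus $\lambda_1\ge0$ on $R(H)$. Countably many such sets carry $R_\#\mu_1$, so $\lambda_1\ge0$.

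Now take $\psi(y)=u_\delta(y_1)$, where
\[
u_\delta(t)=t^{1-n}e^{-(C+1)t}\,\theta(t/\delta).
\]
For $t>0$ we have
\[
u_\delta'+\Big(\frac{n-1}t+C\Big)u_\delta\le-u_\delta+\delta^{-n}1_{(0,2\delta)}.
\]
Since $\lambda_1\ge0$ and $k\geq1$, it follows from \eqref{eq:laplace} and \eqref{eq:excess} that
\begin{align*}
\int_M(k-1)\,u_\delta(r_1)&\le\delta^{-n}\int_{\{r_1<2\delta\}}(k-1)\\
&=\delta^{-n}\big(\vol B'(z_1',2\delta)-\vol B(z_1,2\delta)\big).
\end{align*}
Both $z_1$ and $z_1'$ are boundary points, so both volumes are asymptotic to that of a Euclidean half-ball of radius $2\delta$. The right side therefore tends to zero as $\delta\to0$. By monotone convergence, $k=1$ almost everywhere.
\end{proof}

\subsection{Crossing the hypersurfaces}
Let $Y=R(M)\setminus(Z\cup R(\dM))$, and put $U=R^{-1}(Y)$ and $U'=(R')^{-1}(Y)$. These sets are open and contain $G$ and $G'$, respectively. A tame value taken at a boundary point is of type (I), so $U=\inte M\setminus S$.

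\begin{proposition}\label{prop:glue}
We have $U'\subset\inte M'$, and $f|_{G'}$ extends to a Riemannian isometry $f\colon U'\to U$ with $R\circ f=R'$.
\end{proposition}

\begin{proof}
Let $y\in Y$. If $y$ is of type (I), let $J$ be as in the definition of a plain point. If it is of type (II), let $J$ contain all indices. Choose a small neighborhood $B\subset Y$ of $y$. On $R^{-1}(B)$ the functions $r_j$, $j\in J$, are then smooth and bounded away from zero, have bounded Laplacians, and satisfy
\[
\sum_{j\in J}dr_j(v)^2\ge c|v|^2
\]
for some $c>0$. The same inequality holds for the $r_j'$ almost everywhere on $V=(R')^{-1}(B)$. By Proposition \ref{prop:once},
\begin{equation}\label{eq:nomass}
\mu_j'(V)=\mu_j(R^{-1}(B))=0\quad\text{for }j\in J.
\end{equation}

Suppose that $V$ meets $\dM'$, and let $s$ be the distance to $\dM'$. Near the boundary, almost everywhere in $V$, one of the numbers $\langle\nabla r_j',\nabla s\rangle$, $j\in J$, has modulus at least $\sqrt{c/N}$. By \eqref{eq:sign} their sum is at most $-\frac12\sqrt{c/N}$ when $s$ is small. Then \eqref{eq:bflux} contradicts \eqref{eq:nomass}. Hence $V\subset\inte M'$.

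By \eqref{eq:nomass}, the distributional Laplacian of $r_j'$, $j\in J$, is a bounded function on $V$. Elliptic regularity gives $r_j'\in C^1(V)$. Let $x\in V$ satisfy $R'(x)=y$.

If $y$ is of type (I), then $(r_j)_{j\in J}$ is a smooth embedding near $R^{-1}(y)$. So $R^{-1}\circ R'$ is a $C^1$ extension of $f$ to a neighborhood of $x$.

If $y$ is of type (II), then near $y$ the set $R(M)$ is a finite union of embedded surfaces, one for each point of $R^{-1}(y)$, with distinct tangent planes at $y$. The map $R'$ is a $C^1$ immersion near $x$. At a nearby point of $G'$, the image of $dR'$ is tangent to the surface that contains the value of $R'$. By the continuity of $dR'$, this is the same surface for all points of $G'$ close to $x$. As $G'$ is dense, $R'$ maps a neighborhood of $x$ into that surface, and again $f$ has a $C^1$ extension.

The local extensions agree on overlaps, and their differentials are isometries by continuity. We obtain a local isometry $f\colon U'\to U$ with $R\circ f=R'$. It is injective, since otherwise $k\ge2$ on a set of positive measure. It is proper, since $M'$ is compact and $R\circ f=R'$, and its image is dense. Hence it is onto.
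\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

We first note that further receivers can be added freely.

\begin{lemma}\label{lem:more}
Let $\bz$ be as in Theorem \ref{thm:generic}, in either case, and let $\Psi\colon M\to M'$ be an isometry. Let $\Gamma\subset\dM$ contain the receivers, and let $\phi\colon\Gamma\to\dM'$ agree with $\Psi$ at the receivers. Suppose that for each $x\in M'$ there are $q\in M$ and $c\in\Lambda$ such that $d'(x,\phi(\cdot))=d(q,\cdot)+c$ on $\Gamma$. Then $\phi=\Psi|_\Gamma$.
\end{lemma}

\begin{proof}
Take $x=\Psi(p)$ with $p\in G$. Then $\Phi(q)=\Phi(p)$, so $q=p$, and evaluation at $z_1$ gives $c=0$. By continuity, $d'(\Psi(p),\phi(z))=d(p,z)$ for all $p\in M$ and $z\in\Gamma$. Now put $p=z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider case (T), and let $\bz$ be as in Theorem \ref{thm:generic}. Since $S$ is closed and thin, the intrinsic distance of $U=\inte M\setminus S$ is the restriction of $d$. Hence the inverse of the isometry in Proposition \ref{prop:glue} extends to a $1$-Lipschitz map $\Psi\colon M\to M'$. This map is onto, because $U'$ is dense, and it satisfies $R'\circ\Psi=R$.

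Let $b\in\dM\setminus S$. It has an open neighborhood $V$ on which $R$ is an embedding and which satisfies $R^{-1}(R(V))=V$. Then $\Psi$ maps $V$ homeomorphically onto the open set $(R')^{-1}(R(V))$, with inverse $R^{-1}\circ R'$. By the invariance of the boundary, $\Psi(b)\in\dM'$.

It follows that $\inte M'\setminus U'$ is contained in the thin set $\Psi(S)$. Thus the intrinsic distance of $U'$ is the restriction of $d'$, and $\Psi$ is a distance preserving bijection. By \cite{MS} it is a smooth isometry between the interiors. It maps the hypersurfaces parallel to $\dM$, and the geodesics normal to them, to the corresponding objects of $M'$. So it is smooth up to the boundary, as one sees in boundary normal coordinates, and the same holds for its inverse. Finally, $r_j'(\Psi(z_j))=r_j(z_j)=0$, so $\Psi(z_j)=z_j'$.

In case (D), choose $\bz$ as in Theorem \ref{thm:generic}, and require also that its first $n(n+1)/2$ entries satisfy that theorem in case (T). Almost every tuple has these properties. Proposition \ref{prop:times} gives $R'(M')=R(M)$. Applying case (T) to the first $n(n+1)/2$ coordinates, we obtain an isometry that matches the corresponding receivers. By Lemma \ref{lem:more} it matches the remaining ones too.
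\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:partial}]
Let $N=n(n+3)/2$. Since $\Gamma^N$ has positive measure, it contains a tuple $\bz$ as in the preceding proof. With $z_j'=\phi(z_j)$ we have $D(M)=D'(M')$. Apply Theorem \ref{thm:main}(D) and Lemma \ref{lem:more}.
\end{proof}

\section{The number of receivers is optimal}\label{sec:sharp}

Both parts of Theorem \ref{thm:sharp} rest on the following lemma.

\begin{lemma}\label{lem:eikonal}
Let $(M,g)$ have strictly convex boundary and let $z\in\dM$. Let $g'$ be a metric and $\tau$ a smooth function on $M$ such that $g'=g$ and $\tau=0$ outside a compact set $L\not\ni z$. Suppose that $u=d(\cdot,z)+\tau$ is smooth with $|du|_{g'}=1$ near $L$, and that $-\nabla^{g'}u$ points strictly into $M$ on $L\cap\dM$. Then $u=d'(\cdot,z)$.
\end{lemma}

\begin{proof}
Since $|du|_{g'}=1$ almost everywhere and $u(z)=0$, we have $u\le d'(\cdot,z)$. For every $p\ne z$ there is $q\ne p$ with
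\[
u(q)+d'(p,q)\le u(p).
\]
Indeed, we may follow $-\nabla^{g'}u$ if $p\in L$, and a shortest $g$-geodesic towards $z$ otherwise. Given $p$, minimize $u$ over the compact set of all $q$ satisfying this inequality. By the triangle inequality the minimizer must be $z$. Hence $d'(p,z)\le u(p)$.
\end{proof}

\subsection{Known origin times}
\begin{proof}[Proof of Theorem \ref{thm:sharp}(T)]
Choose a non-empty open subset of the interior on which all $r_j$ are smooth and the span of the tensors $dr_j\otimes dr_j$ has constant dimension. This dimension is less than $n(n+1)/2$. So there is a smooth symmetric contravariant $2$-tensor $q\not\equiv0$, compactly supported in this set, with $q(dr_j,dr_j)=0$ for all $j$.

For small $|t|$, define a metric $g_t$ by $g_t^{-1}=g^{-1}+tq$. By Lemma \ref{lem:eikonal} it has the same functions $r_j$ as $g$. Its volume density relative to $g$ is $\prod_i(1+t\kappa_i)^{-1/2}$, where the $\kappa_i$ are the eigenvalues of $q$. Thus the total volume is a strictly convex function of $t$, and it differs from $\vol(M,g)$ for all sufficiently small $t\ne0$.
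\end{proof}

\begin{remark}\label{rem:equator}
The proof only needs an open set on which the tensors $dr_j\otimes dr_j$ fail to span. Let $M$ be a Euclidean ball of dimension $n\ge3$, with any number of receivers on its equator. From a point off the equatorial hyperplane, the directions to the receivers lie on a quadric cone. Hence these receivers do not determine $M$.
\end{remark}

\subsection{Unknown origin times}
\begin{proof}[Proof of Theorem \ref{thm:sharp}(D)]
It suffices to treat $N=n(n+3)/2-1$, since receivers can be discarded. We identify vectors and covectors in $\R^n$, and write $e=e_n$.

\medskip\noindent\emph{Step 1: a lens.}
Let $M=\{|x|\le\varrho\}$ with $\varrho$ large. Let $0\le\chi\le1$ be a smooth even function that is supported in $(-1,1)$ and equals one near zero. Define smooth functions $F$ and $w$ on $[0,\infty)$ by
\[
F(l^2)=\chi(l)\,\frac{\arcsin(l/\varrho)}l,\qquad w(a)=-\frac1\pi\int_\R F'(a^2+t^2)\,dt.
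\]
Integration in polar coordinates gives $\int_\R w(\sqrt{l^2+t^2})\,dt=F(l^2)$. The function $w$ is smooth in $a^2$, vanishes for $a\ge1$, and is $O(1/\varrho)$. Hence
\[
g=(1+a^2w(a))^2\,da^2+a^2g_{S^{n-1}},\qquad a=|x|,
\]
is a smooth metric on $M$ that is Euclidean for $a\ge1$.

A geodesic entering at $z\in\dM$ with angular momentum $l\in(0,\varrho)$ stays in a plane through the origin, descends to $a=l$, and returns to the boundary. It sweeps the polar angle
\[
2\int_l^\varrho\frac{l\,(1+a^2w(a))}{a\sqrt{a^2-l^2}}\,da=\pi-2\arcsin(l/\varrho)+\chi(l)\arcsin(l/\varrho).
\]
This angle lies in $(0,\pi)$, so antipodal boundary points are joined only by the diameter. The last term is the angle by which the lens turns the ray towards the axis through $z$. The incoming ray makes the angle $\arcsin(l/\varrho)$ with that axis. Hence, for small $l$, the geodesic leaves the unit ball with velocity $-z/\varrho$.

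By compactness, a shortest geodesic from a boundary point $z$ near $-\varrho e$ to a point near $\varrho e$ is close to the diameter. Therefore there is a small cap $W=\{x\in M: x_n>\varrho-\eps_0\}$ on which $d(\cdot,z)$ is affine, with differential $-z/\varrho$, for every $z\in\dM$ close to $-\varrho e$.

\medskip\noindent\emph{Step 2: the receivers.}
Choose $c_1<c_2<1$ close to one and put $P_0(\xi)=(\xi_n-c_1)(\xi_n-c_2)$. Let $\Sigma$ be the zero set of $P_0$ on the unit sphere. A polynomial of degree at most two that vanishes on $\Sigma$ is, on the sphere, a multiple of $P_0$. Indeed, on the sphere it equals $\xi_n-c_1$ times an affine function, and this affine function must vanish on the hyperplane $\xi_n=c_2$.

So $\Sigma$ contains $N=\dim\cP-1$ points at which the evaluations are linearly independent on $\cP$. For every tuple $(\xi_1,\dots,\xi_N)$ of unit vectors close to these points, there is $P\in\cP$ close to $P_0$ that vanishes at all of them. We fix such a tuple and put $z_j=-\varrho\xi_j$. Then $dr_j=\xi_j$ on $W$.

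On the sphere write $P(\xi)=\langle q\xi,\xi\rangle+\langle b,\xi\rangle$, with $q$ symmetric. For $P_0$ we have $\tr q=1+nc_1c_2$ and $b=-(c_1+c_2)e$. Thus for $P$ we have $\tr q>0$, and $-b/|b|$ is as close to $e$ as we wish.

For small $|\alpha|$, every $\xi_j$ satisfies $\langle(I+\alpha q)\xi,\xi\rangle+\alpha\langle b,\xi\rangle=1$. Completing the square, we write this as
\begin{equation}\label{eq:ellipsoid}
\big\langle Q_\alpha(\xi_j+\omega(\alpha)),\,\xi_j+\omega(\alpha)\big\rangle=1,
\end{equation}
where $\omega(\alpha)=\frac\alpha2(I+\alpha q)^{-1}b$, and $Q_\alpha=I+\alpha q+O(\alpha^2)$ is positive definite and smooth in $\alpha$.

\medskip\noindent\emph{Step 3: the second metric.}
Put $\beta(\alpha)=-\omega'(\alpha)$. Since $\beta(0)=-b/2$ is nearly parallel to $e$, we can choose $h$ so that the cap
\[
L=\{x\in M:\langle\beta(0),x\rangle\ge h\}
\]
has non-empty interior and lies in $W$. Let $\vartheta$ be a smooth bounded function with bounded derivative that vanishes on $(-\infty,h]$ and is positive on $(h,\infty)$. For small $\eps>0$ the equation
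\[
t=\langle\beta(\eps\vartheta(t)),x\rangle
\]
has a unique solution $t(x)$, which is smooth on $M$. Put $\alpha(x)=\eps\vartheta(t(x))$. This function vanishes outside $L$ and is positive in the interior of $L$.

Differentiating the equation shows that $dt$, and hence $d\alpha$, is parallel to $\omega'(\alpha(x))$. Therefore the $1$-form $\omega(\alpha(x))$ is closed. It equals $d\tau$ for a smooth function $\tau$ that vanishes outside $L$.

Let $g'$ have the inverse matrix $Q_{\alpha(x)}$ in $W$, and let $g'=g$ elsewhere. This is a smooth metric, and it tends to $g$ in $C^\infty$ as $\eps\to0$. By \eqref{eq:ellipsoid}, the function $r_j+\tau$ has a $g'$-gradient of unit length on $W$. This gradient is close to $e$, so it points out of $M$ on $L\cap\dM$. Lemma \ref{lem:eikonal} gives $r_j'=r_j+\tau$ for all $j$, and so $D'=D$.

Finally, in $W$ the volume density of $g'$ is $1-\frac\alpha2\tr q+O(\alpha^2)$. Hence $\vol(M,g')<\vol(M,g)$ for small $\eps$, and the two manifolds are not isometric.
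\end{proof}

\end{document}
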